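\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dist}{\vartheta}
\newcommand{\NPM}{\textsc{NPM}}
\newcommand{\STPM}{\textsc{STPM}}
\DeclareMathOperator{\range}{range}

\title{The Noisy Power Method Without Tuning:\\ Optimal Bounds for Every Budget}
\author{Claude}
\date{Autonomous unpublished manuscript}

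\begin{document}
\maketitle

\begin{abstract}
The noisy power method of Hardt and Price finds the dominant singular vectors
of a matrix from inexact matrix products. It has nothing to tune, and its
guarantee survives however long it runs. Its speed and noise tolerance,
however, are proportional to the gap $\sigma_k-\sigma_{k+1}$. Later
improvements need either a momentum parameter fitted to the spectrum or a
number of iterations fitted to the gap. We show that neither is necessary.

\textbf{Convergence.} We give an algorithm that is told only the block size $p$,
an output rank $q\le p$ and a budget $L$. It makes $O(L)$ noisy block products.
If the noise is adversarial, has unknown norm $\eta$, and is not concentrated on
the top $q+1$ singular vectors, then the output contains the top $k$ singular
vectors up to error
\[
O\Big(\frac{\eta}{\sigma_k-\sigma_{q+1}}
+\sqrt d\,e^{-\Omega(L\sqrt{1-\sigma_{q+1}/\sigma_k})}\Big).
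\]
This holds for every $L$ and for all $k\le q$ at once. It also gives gap-free
low-rank approximation at the block Krylov rate with no knowledge of the noise
or the spectrum.

\textbf{Lower bounds.} No algorithm can improve the first term or the threshold
on the concentration of the noise by more than a constant factor. The number
of products is optimal in high dimension. The plain noisy power method does
not satisfy such a bound even as $L\to\infty$.
\end{abstract}

\section{Introduction}

Many algorithms need the top singular vectors of a matrix that they can
multiply by only approximately, because of sampling, limited communication or
privacy. Hardt and Price~\cite{HP14} studied these settings through one model.
Let $A\in\R^{d\times d}$ be symmetric with singular values
$\sigma_1\ge\dots\ge\sigma_d$. Fix corresponding orthonormal eigenvectors
$u_1,\dots,u_d$, and put $U_j=[u_1,\dots,u_j]$. A \emph{query} is a matrix $X$
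with at most $p$ orthonormal columns. The answer to the $\ell$-th query is
$AX+G_\ell$, where $G_\ell$ is chosen by an adaptive adversary.

The \emph{noisy power method} (\NPM) starts from a random $X$ and uses an
orthonormal basis of each answer as the next query. The main theorem
of~\cite{HP14} says that if
\[
\norm{G_\ell}\lesssim\eps(\sigma_k-\sigma_{k+1})
\quad\text{and}\quad
\norm{U_k^\top G_\ell}\lesssim(\sigma_k-\sigma_{k+1})
\frac{\sqrt p-\sqrt{k-1}}{\sqrt d},
\]
then $\norm{(I-XX^\top)U_k}\le\eps$ after
$O(\frac{\sigma_k}{\sigma_k-\sigma_{k+1}}\log\frac d\eps)$ steps and at every
later step. The method need not know the spectrum or the noise level. The
theorem has since been improved in two directions, each at a cost.
\begin{enumerate}
\item Balcan, Du, Wang and Yu~\cite{BDWY16} replace the gap by
$\sigma_k-\sigma_{q+1}$, for $k\le q\le p$. They need $\eps=O(1/\log d)$ and an
extra factor $\eps$ in the second noise condition, which they impose on $U_q$.
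The number of iterations must match the gap from above as well as from below.
\item Agui\'e, Even and Massouli\'e~\cite{AEM26} use momentum to replace the
factor $\frac{\sigma_k}{\sigma_k-\sigma_{k+1}}$ by its square root, under noise
conditions like those above. The momentum parameter must locate
$\sigma_{k+1}$ to within the gap. Their adaptive choice of it is a heuristic.
\end{enumerate}
With exact products, block Krylov iteration has both improvements and needs no
tuning~\cite{MM15}. We obtain the same with adversarial noise.
Figure~\ref{fig:alg} outlines the algorithm.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.88\textwidth}
\textbf{Input:} Block size $p$, rank $q\le p$, budget $L$
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Let $X_0$ be an orthonormal basis of a random subspace of dimension
$m=\min(36p,d)$.
\item Spend at most $L$ steps on an estimate $b$ of $\sigma_{q+1}$
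(Section~\ref{sec:estimate}).
\item Put $Z_{-1}=0$ and $Z_0=X_0$. For $t=1$ to $L$:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Factor $Z_{t-1}=X_{t-1}R_{t-1}$, where $X_{t-1}$ has $m$ orthonormal
columns.
\item $Z_t\leftarrow(AX_{t-1}+G_t)R_{t-1}-\frac{b^2}{4}Z_{t-2}$.
\end{enumerate}
\item Select leading singular subspaces of the $Z_t$ and merge them into one
subspace $\cF$ of dimension at most $q$ (Section~\ref{sec:stop}).
\end{enumerate}
\textbf{Output:} $Q\in\R^{d\times q}$ with orthonormal columns and
$\cF\subseteq\range(Q)$
\end{minipage}}
\caption{Self-Tuning Power Method (\STPM). A step uses at most $36$ queries.}
\label{fig:alg}
\end{figure}

\begin{theorem}\label{thm:main}
There is an absolute constant $C\ge1$ with the following property. Let
$1\le q\le p\le d$, $q<d$ and $L\ge1$. \STPM{} makes at most $72L$ queries. With
probability at least $1-2e^{-9p/2}$ over $X_0$, the following holds for every
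choice of the noise. Put
\[
\eta=\max_\ell\norm{G_\ell},\qquad
\kappa=\max_\ell\norm{U_{q+1}^\top G_\ell},\qquad
g_k=\sigma_k-\sigma_{q+1}.
\]
Then for every $k\le q$ with $g_k>C\kappa\sqrt{d/p}$,
\begin{equation}\label{eq:main}
\norm{(I-QQ^\top)U_k}\le \frac{C\eta}{g_k}
+C\sqrt d\,\exp\Big(-\frac LC\sqrt{\frac{g_k}{\sigma_k}}\Big).
\end{equation}
\end{theorem}

Thus the error is at most $\eps$ as soon as
\[
\eta\lesssim\eps(\sigma_k-\sigma_{q+1}),\qquad
\kappa\lesssim(\sigma_k-\sigma_{q+1})\sqrt{\frac pd},\qquad
L\gtrsim\sqrt{\frac{\sigma_k}{\sigma_k-\sigma_{q+1}}}\,\log\frac d\eps .
\]
There is no further restriction on $\eps$ and no upper limit on $L$. The
algorithm is not told $k$, $\eps$, $\eta$, $\kappa$ or any singular value. By
doubling $L$ it need not be told the budget either. Because it oversamples
internally and then truncates to rank $q$, the factor $\sqrt p-\sqrt{k-1}$
becomes $\sqrt p$ even when $p=q=k$.

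The condition on $\kappa$ involves one more vector than the output has columns.
That vector is used only to locate $\sigma_{q+1}$, and it can be dropped if a
lower bound on the gap is known. With $q=k$, the next theorem covers the
hypotheses of~\cite{HP14} up to constants.

\begin{theorem}\label{thm:known}
Suppose the algorithm is also given $k\le q$ and a number $0<g_*\le g_k$, and
in Step~2 it sets $b=\max(0,\hat\sigma_k-g_*)$ for an estimate $\hat\sigma_k$ of
$\sigma_k$. Then Theorem~\ref{thm:main} holds for this $k$, with $g_*$ in place
of $g_k$ and $U_q$ in place of $U_{q+1}$.
\end{theorem}

The main obstacle is that, without a consecutive gap, more iterations can make
the answer worse. Proposition~\ref{prop:forget} shows that noise far below the
thresholds above can make \NPM{} lose the top singular vector after finding it.
An algorithm that does not know the noise level cannot know when this begins.
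We therefore make each of three choices (the momentum, the stopping time and
the directions to keep) from coarse to fine, so that mistakes below the noise
level cannot undo the decisions made above it. The price is memory: like block
Krylov iteration, \STPM{} stores all its iterates. We assume exact arithmetic
outside the queries.

\subsection{Application to low-rank approximation}

Since Theorem~\ref{thm:main} controls all $k$ at once, it gives a bound with no
gap at all.

\begin{corollary}\label{cor:lra}
Suppose that $\norm{G_\ell}\le\eta$ and
$\norm{U_{q+1}^\top G_\ell}\le\eta\sqrt{p/d}$ for all $\ell$ and some unknown
$\eta>0$. Run \STPM{} with $L\ge C'\log d$, for a large enough constant $C'$, and
query its output $Q$. Let $Q'$ have $q$ orthonormal columns whose span contains
the columns of the answer. With the probability in Theorem~\ref{thm:main},
\[
\norm{(I-Q'Q'^\top)A}\le
\Big(1+O\Big(\frac{\log^2d}{L^2}\Big)\Big)\sigma_{q+1}+O(\eta).
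\]
\end{corollary}

Hardt and Price conjectured an additive error $O(\eta)$ for \NPM, with $1/L$ in
place of $1/L^2$. The gap-free bound of~\cite{BDWY16} has additive error of
order $\sqrt{\eta\sigma_{q+1}}$.

\subsection{Lower bounds}

Theorem~\ref{thm:lower} applies to all randomized algorithms, including those
that know the spectrum and the noise level. It shows that the term $\eta/g_k$
and the threshold $g_k\sqrt{p/d}$ on $\kappa$ are optimal up to constants for
algorithms making at most $e^p$ queries. It also shows that
$\Omega(\sqrt{\sigma_k/g_k}\log(d/p))$ queries are needed once $d/p$ exceeds a
fixed polynomial in $\sigma_k/g_k$. This matches Theorem~\ref{thm:main} at
constant error when $p\le d^{0.99}$.

Finally, Hardt and Price conjectured that a condition on $U_k^\top G_\ell$ alone
would allow the gap $\sigma_k-\sigma_{p+1}$. We show that under this hypothesis
every algorithm needs $\Omega(\eps^2d/p)$ queries, even if $U_k^\top G_\ell=0$.
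So a condition on the intermediate singular vectors is necessary.

\subsection{Related Work}

\paragraph{Momentum.}
The power method with momentum was analyzed by De Sa et al.~\cite{DHMRX18}.
Versions with adversarial noise appear in~\cite{MJ19,XL22,Xu23,AEM26}. The
results of Xu and Li~\cite{XL22} and Xu~\cite{Xu23} allow an enlarged gap, but
their noise conditions are much more restrictive than those of~\cite{HP14};
see the comparison in~\cite{AEM26}. The accelerated guarantees in these papers
assume a suitable momentum parameter. Adaptive choices for one vector and
exact products are given in~\cite{RJRH21,APZ24}. Mean-zero noise permits
averaging and is a different problem; see~\cite{GKTY26} for recent gap-free
results.

\paragraph{Lower bounds.}
The tightness results of~\cite{AEM26} concern their particular iteration. For
exact products, Simchowitz, El Alaoui and Recht~\cite{SER18} proved that the
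rate $\log d/\sqrt{\mathrm{gap}}$ is optimal, also for batched queries, and Bakshi
and Narayanan~\cite{BN23} did so for rank-one approximation. That rate is
therefore not new. We include a proof for all $k\le q\le p$ because noise makes
it short. It uses a randomly rotated chain, as in~\cite{NY83,WS16}.

\paragraph{Techniques.}
Bounding slow modes forward in time and fast modes backward in time is
standard in the theory of exponential dichotomies~\cite{Cop78}. Our stopping
rule is Lepski's method~\cite{Lep90}, adapted to inclusions between subspaces.

\subsection{Open Questions}

We do not know whether $U_{q+1}$ can be replaced by $U_q$ when nothing is known
about the gap. We also do not know whether Theorem~\ref{thm:main} can be
achieved in $O(pd)$ memory.

\section{Convergence of the self-tuning power method}

Until Section~\ref{sec:random} the analysis is deterministic, and $G_t$ denotes
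the noise in a whole step of $m$ columns. We assume that for some index $r$ and
some $c\in(0,1]$,
\begin{equation}\label{eq:assume}
\norm{G_t}\le\eta,\qquad \norm{U_r^\top G_t}\le\kappa\le\eta,\qquad
\norm{X_0^\top u}\ge c\norm u\quad\text{for all }u\in\range(U_r).
\end{equation}
The algorithm knows $c$, but not $\eta$ or $\kappa$. For any $b\ge0$, put
$\beta=b^2/4$ and $E_t=G_tX_{t-1}^\top$. Step~3 then reads
\begin{equation}\label{eq:Z}
Z_t=(A+E_t)Z_{t-1}-\beta Z_{t-2}.
\end{equation}
Let $\cU(\lambda)$ be the span of the $u_i$ with $\sigma_i>\lambda$, let
$\Pi_\lambda$ be the projection onto it, and put
$\Pi_\lambda^\perp=I-\Pi_\lambda$. We set $\sigma_{d+1}=0$.

\begin{definition}[Directed distance]
For subspaces $\cS,\cS'$ with orthogonal projections $P,P'$, let
$\dist(\cS,\cS')=\norm{(I-P')P}$.
\end{definition}

This measures how far $\cS$ is from lying inside $\cS'$. It equals the maximum
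of $\norm{Py}$ over $y\perp\cS'$ with $\norm y\le1$, and it satisfies the triangle
inequality. If it is less than $1$ then $\dim\cS\le\dim\cS'$. For subspaces of
equal dimension it is the sine of the largest principal angle, and so is
symmetric.

\subsection{Convergence argument}

Define polynomials by $h_{-1}=0$, $h_0=1$ and
$h_{t+1}(x)=xh_t(x)-\beta h_{t-1}(x)$. They are rescaled Chebyshev polynomials of
the second kind, or monomials if $b=0$. For $\lambda>b$ put
\[
\omega=\omega(\lambda)=\sqrt{\lambda^2-b^2},\qquad
z=z(\lambda)=(\lambda+\omega)/2 .
\]
Then $z+\beta/z=\lambda$, $z-\beta/z=\omega$ and $(\log z)'=1/\omega$. We use the
standard facts
\begin{equation}\label{eq:h}
\max_{|x|\le\lambda}|h_t(x)|=h_t(\lambda)
=\frac{z^{t+1}-(\beta/z)^{t+1}}{\omega},
\qquad h_{t+1}(\lambda)\ge z\,h_t(\lambda).
\end{equation}
The generating function $\sum_th_t(\lambda)\zeta^t=1/(1-\lambda\zeta+\beta\zeta^2)$
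gives
\begin{equation}\label{eq:gen}
\sum_{t\ge0}h_t(\lambda)\,z(\lambda')^{-t-1}=\frac1{\lambda'-\lambda}
\qquad(\lambda'>\lambda).
\end{equation}

A \emph{trajectory} with errors $f_t$ is a sequence of vectors with $x_{-1}=0$ and
$x_{t+1}=Ax_t-\beta x_{t-1}+f_t$ for $0\le t<T$. Its projection onto an invariant
subspace of $A$ is a trajectory with the projected errors.

\begin{lemma}\label{lem:linear}
Let $\lambda>b$, let $(x_t)$ be a trajectory, and put
$\Sigma=\sum_{s<T}z^{-s-1}\norm{f_s}$. Let $0\le t\le T$.
\begin{enumerate}
\item[(a)] If the trajectory lies in $\cU(\lambda)^\perp$, then
\[
\norm{x_t}\le h_t(\lambda)\norm{x_0}+\sum_{s<t}h_{t-1-s}(\lambda)\norm{f_s}
\le z^{t+1}\,\frac{\norm{x_0}+\Sigma}{\omega}.
\]
\item[(b)] If $\norm{Ax_s}\ge\lambda\norm{x_s}$ for all $s$, then
\[
\norm{x_0}\le\frac{\norm{x_T}}{h_T(\lambda)}+\Sigma
\qquad\text{and}\qquad
z^{-t-1}\norm{x_t}\le z^{-T-1}\norm{x_T}+\frac\Sigma\omega .
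\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $x_t=h_t(A)x_0+\sum_{s<t}h_{t-1-s}(A)f_s$ and~\eqref{eq:h}.

For (b), the numbers $a_s=\norm{x_s}$ satisfy
$a_{s+1}-\lambda a_s+\beta a_{s-1}\ge-\norm{f_s}$. Since every $h_s(\lambda)$ is
nonnegative, the scalar version of the same formula gives
\[
a_T\ge h_T(\lambda)a_0-\sum_{s<T}h_{T-1-s}(\lambda)\norm{f_s}.
\]
The first claim follows because $h_{T-1-s}(\lambda)\le z^{-s-1}h_T(\lambda)$.
Next put $\rho=\beta/z^2$ and $D_s=z^{-s}a_s-z^{-s-1}a_{s+1}$. The inequality for
$a_s$ says $D_s\le\rho D_{s-1}+z^{-s-1}\norm{f_s}$, and $D_{-1}\le0$. Hence
$D_s\le\sum_{i\le s}\rho^{s-i}z^{-i-1}\norm{f_i}$. Summing over $t\le s<T$ and using
$1-\rho=\omega/z$ gives the second claim.
\end{proof}

To a \emph{scale} $g>0$ we attach four equally spaced levels from $b+g$ to $b+2g$:
\[
\Delta=g/3,\qquad \lambda_i=b+g+i\Delta,\qquad z_i=z(\lambda_i),\qquad
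\omega_i=\omega(\lambda_i)\qquad(i=0,1,2,3).
\]
The time needed to separate consecutive levels is
$\tau=\tau(g)=\omega_3/\Delta=6\sqrt{1+b/g}$. We have
\begin{equation}\label{eq:levels}
\omega_3\le2\omega_0,\qquad \frac{z_i}{z_{i+1}}\le e^{-1/\tau},\qquad
h_t(\lambda_3)\ge\frac{z_3^{t+1}}{2\omega_3}\quad\text{for }t\ge\tau .
\end{equation}
The first is a direct computation, the second follows from
$(\log z)'=1/\omega$, and the third from $\beta/z_3^2\le(z_2/z_3)^2$.
By~\eqref{eq:gen},
\begin{equation}\label{eq:conv}
\sum_{s<t}h_{t-1-s}(\lambda_0)\,z_i^{s+1}\le\frac{z_i^{t+1}}{i\Delta}
\qquad(i=1,2).
\end{equation}

The next lemma bounds a trajectory by its two ends. There may be no spectral
gap at $\lambda_1$, so errors near that level are not damped. But they have
relative size $\kappa$ rather than $\eta$, and for a limited time we can simply
add them up.

\begin{lemma}\label{lem:forward}
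Suppose $\sigma_{r+1}\le\lambda_0$, $\eta\le\Delta/4$ and $\kappa T\le\omega_0/10$.
Let $w\in\R^m$, $x_t=Z_tw$ and $N=\max_{0\le t\le T}z_1^{-t-1}\norm{x_t}$. Then
\[
N\le\frac{4\norm w}{\omega_1}+2z_1^{-T-1}\norm{\Pi_{\lambda_1}x_T}
\qquad\text{and}\qquad
\norm{\Pi_{\lambda_0}^\perp x_t}\le h_t(\lambda_0)\norm w
+\frac\eta\Delta Nz_1^{t+1}\quad(t\le T).
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:Z}, $(x_t)$ is a trajectory with $\norm{f_t}\le\eta\norm{x_t}$.
Lemma~\ref{lem:linear}(a) and~\eqref{eq:conv} give the second claim. Since
$\cU(\lambda_0)\subseteq\range(U_r)$, we also have
$\norm{\Pi_{\lambda_0}f_t}\le\kappa Nz_1^{t+1}$. Apply Lemma~\ref{lem:linear} at level
$\lambda_1$, using (a) for $(\Pi_{\lambda_0}-\Pi_{\lambda_1})x_t$ and (b) for
$\Pi_{\lambda_1}x_t$. Adding the three components, and using
$h_t(\lambda_0)\le z_1^{t+1}/\omega_1$, we get
\[
N\le\frac{2\norm w}{\omega_1}+z_1^{-T-1}\norm{\Pi_{\lambda_1}x_T}
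+\Big(\frac\eta\Delta+\frac{2\kappa T}{\omega_1}\Big)N .
\]
The coefficient of $N$ on the right is at most $1/2$.
\end{proof}

\begin{definition}[Slice]
The \emph{slice} $\cS_T(g)$ is the span of the left singular vectors of $Z_T$ whose
singular values are greater than $z_1^{T+1}/\omega_1$.
\end{definition}

Our main lemma says that, at the right time, a slice lies between two spectral
subspaces of $A$. Both inclusions will be needed to choose that time.

\begin{lemma}\label{lem:slice}
Let $\eps>0$. Suppose that $\sigma_{r+1}\le b+g$, $\eta\le\eps g$,
$\kappa\le10^{-4}cg$ and
\[
\tau(g)\log\frac1{c\eps}\le T\le2\tau(g)\log\frac1{c\eps}.
\]
Then $\dist(\cU(b+2g),\cS_T(g))\le40\eps$ and $\dist(\cS_T(g),\cU(b+g))\le40\eps$.
\end{lemma}

\begin{proof}
We may assume $\eps<1/40$. Then $T\ge\tau$, $e^{-T/\tau}\le c\eps$ and
$\eta/\Delta\le3\eps\le1/4$. The number $a=\kappa/g$ is at most
$\min(10^{-4}c,\eps)$, so $\kappa T/\omega_0\le24a\log(1/a)\le1/10$.

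\emph{The slice lies near $\cU(\lambda_0)$.} A unit vector $x\in\cS_T(g)$ equals
$Z_Tw$ for some $w$ with $\norm w\le\omega_1z_1^{-T-1}$. Lemma~\ref{lem:forward} gives
$N\le6z_1^{-T-1}$, and then
\[
\norm{\Pi_{\lambda_0}^\perp x}
\le\frac{\omega_1}{\omega_0}\Big(\frac{z_0}{z_1}\Big)^{T+1}+\frac{6\eta}\Delta
\le20\eps .
\]

\emph{The slice nearly contains $\cU(\lambda_3)$.} Let $y\perp\cS_T(g)$ be a unit
vector. We run the transposed recursion in reverse order. Put $y_{-1}=0$, $y_0=y$ and
\[
y_{t+1}=(A+E_{T-t})^\top y_t-\beta y_{t-1}\qquad(0\le t<T).
\]
By~\eqref{eq:Z}, the row vector $y_t^\top Z_{T-t}-\beta y_{t-1}^\top Z_{T-t-1}$ does not
depend on $t$. Comparing $t=0$ with $t=T$ gives
\begin{equation}\label{eq:end}
\norm{X_0^\top y_T}=\norm{Z_T^\top y}\le z_1^{T+1}/\omega_1 .
\end{equation}
Put $v_t=\norm{\Pi_{\lambda_0}^\perp y_t}$ and
$M=\max_{0\le t\le T}z_2^{-t-1}\norm{y_t}$. The sequence $(y_t)$ is a trajectory whose
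errors satisfy both $\norm{f_t}\le\eta\norm{y_t}$ and
$\norm{f_t}\le\eta v_t+\kappa\norm{y_t}$. We claim that
\begin{equation}\label{eq:v}
v_t\le\frac2{\omega_1}z_1^{t+1}+\frac{\kappa M}\Delta z_2^{t+1},
\qquad
\norm{f_t}\le\frac{2\eta}{\omega_1}z_1^{t+1}+2\kappa Mz_2^{t+1}.
\end{equation}
The first bound at time $t$ implies the second at time $t$. The second at all
earlier times, with Lemma~\ref{lem:linear}(a) and~\eqref{eq:conv}, gives
$v_t\le(1+2\eta/\Delta)z_1^{t+1}/\omega_1+\kappa Mz_2^{t+1}/\Delta$. So~\eqref{eq:v}
follows by induction.

Since $\eta\tau\le3\eps\omega_3$, it follows that
\[
\Sigma:=\sum_{s<T}z_2^{-s-1}\norm{f_s}\le\frac{2\eta\tau}{\omega_1}+2\kappa TM
\le12\eps+2\kappa TM .
\]
By~\eqref{eq:assume}, $c\norm{\Pi_{\lambda_0}y_T}\le\norm{X_0^\top y_T}+v_T$. With
\eqref{eq:end} and~\eqref{eq:v} this gives
\[
z_2^{-T-1}\norm{\Pi_{\lambda_0}y_T}\le\frac{3\eps}{\omega_1}+\frac{\kappa M}{c\Delta}.
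\]
Now split $y_t$ at level $\lambda_2$ and apply the two parts of
Lemma~\ref{lem:linear}:
\[
M\le\frac{1+2\Sigma}{\omega_2}+z_2^{-T-1}\norm{\Pi_{\lambda_0}y_T}
\le\frac{1+27\eps}{\omega_1}
+\Big(\frac{4\kappa T}{\omega_2}+\frac\kappa{c\Delta}\Big)M
\le\frac2{\omega_1}+\frac M2 .
\]
So $M\le4/\omega_1$. Finally, Lemma~\ref{lem:linear}(b) at level $\lambda_3$
and~\eqref{eq:levels} give
\[
\norm{\Pi_{\lambda_3}y}\le\frac{Mz_2^{T+1}}{h_T(\lambda_3)}
+\eta M\sum_{s\ge0}\Big(\frac{z_2}{z_3}\Big)^{s+1}
\le M(2\eps\omega_3+\eta\tau)\le5\eps M\omega_3\le40\eps .\qedhere
\]
\end{proof}

\subsection{Choosing when to stop}\label{sec:stop}

The best time in Lemma~\ref{lem:slice} depends on $\eta$. We choose it by comparing
each slice with earlier slices at the two neighboring scales. For a scale $g$ put
\[
\eps_t=\eps_t(g)=c^{-1}\exp\big(-t/\tau(g/2)\big).
\]
Call $T\in\{0,\dots,L\}$ \emph{admissible} if for all $0\le t\le T$,
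\[
\dist\big(\cS_t(2g),\cS_T(g)\big)\le80\eps_t
\qquad\text{and}\qquad
\dist\big(\cS_T(g),\cS_t(g/2)\big)\le80\eps_t .
\]
The time $0$ is always admissible. Let $\cW(g)=\cS_T(g)$ for the largest
admissible $T$.

\begin{lemma}\label{lem:stop}
Suppose that $\sigma_{r+1}\le b+g/2$ and $\kappa\le10^{-4}cg/2$. Then both
$\dist(\cU(b+4g),\cW(g))$ and $\dist(\cW(g),\cU(b+g/2))$ are at most
$120(3\eta/g+\eps_L(g))$.
\end{lemma}

\begin{proof}
We may assume $\eta\le g/2$. Let $t^*$ be the largest $t\le L$ with
$\eps_t\ge2\eta/g$. For $g'\in\{g/2,g,2g\}$ we have
$\tau(g')\le\tau(g/2)\le2\tau(g')$. So for every $t\le t^*$, Lemma~\ref{lem:slice}
applies to $\cS_t(g')$ with $\eps=\eps_t$. The triangle inequality through
$\cU(b+2g)$ and through $\cU(b+g)$ shows that $t^*$ is admissible.

The chosen time is therefore at least $t^*$, and it passed the comparison with
$t=t^*$. Hence
\[
\dist(\cU(b+4g),\cW(g))\le\dist(\cU(b+4g),\cS_{t^*}(2g))
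+\dist(\cS_{t^*}(2g),\cW(g))\le120\eps_{t^*}.
\]
The other distance is bounded in the same way through $\cS_{t^*}(g/2)$. Either
$t^*=L$, or $\eps_{t^*}\le e^{1/6}\eps_{t^*+1}\le3\eta/g$.
\end{proof}

The subspaces $\cW(g)$ at scales below the noise level are worthless, and we do
not know which scales those are. We merge the $\cW(g)$ so that a fine scale can
never displace a coarse one. Start with $\cF=\{0\}$ and visit the integer powers
$g$ of $8$ in decreasing order. At each, form
\[
\cF'=\cF\oplus\big(\cW(g)\cap\cF^\perp\big),
\]
and replace $\cF$ by $\cF'$ if $\dim\cF'\le q$. This is Step~4 of the algorithm.
It is a finite procedure. Indeed $\cW(g)=\{0\}$ for all large $g$. As $g\to0$, the
thresholds defining the slices with $T\ge1$ tend to $\infty$ if $b>0$. They tend
to $0$ if $b=0$, and then $\eps_t$ does not depend on $g$. In both cases $\cW(g)$
is eventually constant.

\begin{theorem}\label{thm:convergence}
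Assume~\eqref{eq:assume} with $r\ge q$. Let $g$ be any power of $8$ with
$\sigma_{q+1}\le b+g/2$ and $\kappa\le10^{-4}cg/2$. Then the final subspace $\cF$
satisfies
\[
\dist(\cU(b+4g),\cF)\le360\big(4\eta/g+\sqrt q\,\eps_L(g)\big).
\]
\end{theorem}

\begin{proof}
Write the right-hand side as $3\alpha$ and assume it is less than $1$.
Lemma~\ref{lem:stop} applies at every scale $g'\ge g$, and
$\eps_L(g')\le\eps_L(g)$. Consider $\cF$ just before scale $g$ is visited. It is an
orthogonal sum of at most $q$ nonzero pieces, each inside $\cW(g')$ for a
different $g'\ge8g$. For these scales $\cU(b+g'/2)\subseteq\cU(b+4g)$. By
Cauchy--Schwarz, summing over the scales of the pieces,
\[
\dist(\cF,\cU(b+4g))
\le120\Big(\sum_{g'}\big(3\eta/g'+\eps_L(g)\big)^2\Big)^{1/2}\le\alpha .
\]
Put $\cW=\cW(g)$. Then $\dist(\cF',\cW)\le\dist(\cF,\cW)\le2\alpha<1$, so
$\dim\cF'\le\dim\cW$. The reverse inequality holds by the definition of $\cF'$.
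Also $\dim\cW\le q$, because $\dist(\cW,\cU(b+g/2))<1$. So $\cF'$ is accepted, and
$\dist(\cW,\cF')=\dist(\cF',\cW)\le2\alpha$. Hence
$\dist(\cU(b+4g),\cF')\le3\alpha$. Later scales only enlarge the subspace.
\end{proof}

\subsection{Choosing the momentum}\label{sec:estimate}

We now estimate $\sigma_j$ for a given $j\le r$, with no assumption on gaps. We do
so by counting the directions $w$ for which $Z_tw$ is large at some time. Different
directions may be large at different times, so we sum over the whole run.

\begin{definition}[Growth test]
$\mathrm{Test}(b,g)$ runs~\eqref{eq:Z} from $X_0$ with parameter $b$ for
$T=\lceil2\tau\log(40/c)\rceil$ steps and forms
$H=\sum_{t=0}^Tz_2^{-2t-2}Z_t^\top Z_t$. It answers \emph{high} if the $j$-th largest
eigenvalue of $H$ exceeds $\theta=8\tau/\omega_1^2$, and \emph{low} otherwise.
\end{definition}

\begin{lemma}\label{lem:test}
Suppose $\eta\le g/12$ and $\kappa\le10^{-4}cg$. If $\sigma_j\le b+g$, the test answers
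low. If $\sigma_j\ge b+2g$, it answers high.
\end{lemma}

\begin{proof}
Let $\sigma_j\le\lambda_0$. Since $T\le3\tau\log(40/c)$, we have
$\kappa T/\omega_0\le18\cdot10^{-4}c\log(40/c)\le1/10$, so Lemma~\ref{lem:forward}
applies. The vectors $w$ with $\Pi_{\lambda_1}Z_Tw=0$ form a subspace of codimension
at most $j-1$. For a unit vector in it, $\norm{Z_tw}\le4z_1^{t+1}/\omega_1$ for all
$t\le T$. Thus $w^\top Hw\le16\omega_1^{-2}\sum_{t\ge1}e^{-2t/\tau}\le\theta$, and the
answer is low.

Now let $\sigma_j\ge\lambda_3$, and suppose the answer is low. Then
$w^\top Hw\le\theta\norm w^2$ on a subspace of codimension at most $j-1$. This
subspace meets the $j$-dimensional row space of $U_j^\top X_0$ in a unit vector $w$,
and $\norm{U_j^\top X_0w}\ge c$ by~\eqref{eq:assume}. Put $x_t=Z_tw$. By averaging,
some $t\in[T/2,T]$ has $z_2^{-t-1}\norm{x_t}\le\sqrt{2\theta/T}\le4/\omega_1$. Project
the trajectory onto $\range(U_j)$, stop it at time $t$, and apply
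Lemma~\ref{lem:linear}(b) at level $\lambda_3$. With \eqref{eq:levels} and
Cauchy--Schwarz,
\[
c\le\frac{\norm{x_t}}{h_t(\lambda_3)}+\kappa\sum_{s<t}z_3^{-s-1}\norm{x_s}
\le16e^{-t/\tau}+\kappa\sqrt{\theta\tau/2}
\le\frac{2c}5+\frac{12\kappa}g<c ,
\]
a contradiction.
\end{proof}

The estimator has two phases.
\begin{enumerate}
\item When $b=0$, neither the run nor its length depends on $g$. So one run of
$O(\log(40/c))$ steps answers $\mathrm{Test}(0,g)$ for all $g$. The answer is monotone
in $g$, since $z_2^2H$ decreases with $g$ while $z_2^2\theta$ is constant. Let $\hat g$ be
the largest integer power of $2$ answered high, or $0$ if there is none. Start from
the interval $[0,4\hat g]$.
\item Given an interval $[l,l+3g]$ with $g>0$, run $\mathrm{Test}(l,g)$. Replace the
interval by $[l+g,l+3g]$ if the answer is high, and by $[l,l+2g]$ if it is low.
Repeat.
\end{enumerate}
Stop before the total number of steps would exceed $L$. Return the left endpoint
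$\hat\sigma_j$ of the last interval, or $0$ if the first phase does not fit in the
budget.

\begin{lemma}\label{lem:estimate}
There is an absolute constant $C_1$ such that $|\hat\sigma_j-\sigma_j|\le\xi$ for
every $\xi>0$ with
\[
\xi\ge C_1\max(\eta,\kappa/c)\qquad\text{and}\qquad
L\ge C_1\sqrt{1+\sigma_j/\xi}\,\log(40/c).
\]
\end{lemma}

\begin{proof}
For large $C_1$ the first phase fits in the budget, and Lemma~\ref{lem:test} applies
to every test with $g\ge\xi/16$. In particular $\hat g\le\max(\sigma_j,\xi/16)$. If
$\sigma_j\le\xi/4$, then both $\sigma_j$ and $\hat\sigma_j$ lie in $[0,\xi]$ and we are done.

Otherwise the power of $2$ in $(\sigma_j/4,\sigma_j/2]$ is answered high, so
$\sigma_j\le4\hat g\le4\sigma_j$. While the interval is longer than $\xi$, the lemma
applies to the next test, and so the next interval still contains $\sigma_j$. A test
on an interval of length $3g$ takes $O(\sqrt{\sigma_j/g}\log(40/c))$ steps. These costs
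grow geometrically, so the length drops to at most $\xi$ within the budget. Later
answers may be wrong, but all later intervals lie inside this one.
\end{proof}

\subsection{Random initialization}\label{sec:random}

The algorithm uses the value $c=\frac12\sqrt{p/d}$.

\begin{lemma}\label{lem:random}
Let $r\le2p$. With probability at least $1-2e^{-9p/2}$, we have
$\norm{X_0^\top u}\ge c\norm u$ for all $u\in\range(U_r)$.
\end{lemma}

\begin{proof}
If $m=d$ this is immediate. Otherwise $m=36p<d$, and we may take
$X_0=\Omega(\Omega^\top\Omega)^{-1/2}$ for a standard Gaussian
$\Omega\in\R^{d\times m}$. Apply Lemma~\ref{lem:gauss} with $t=3\sqrt p$. With the stated
probability, $\norm\Omega\le\sqrt d+9\sqrt p\le2.5\sqrt d$, and the least singular value
of $\Omega^\top U_r$ is at least $(3-\sqrt2)\sqrt p$. Now use
$\norm{X_0^\top u}\ge\norm{\Omega^\top u}/\norm\Omega$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:known}]
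For Theorem~\ref{thm:main} take $r=j=q+1$, $b=\hat\sigma_{q+1}$ and $g_*=g_k$. For
Theorem~\ref{thm:known} take $r=q$ and $j=k$. There are at most $2L$ steps, each of
at most $36$ queries. Placing $36$ noise matrices side by side multiplies the norm
bounds by at most $6$. So on the event of Lemma~\ref{lem:random},
\eqref{eq:assume} holds in every run with $6\eta$ and $6\kappa$.

We may assume that the claimed bound is less than $1$. Then
\[
\eta\le g_*/C,\qquad \kappa\le2cg_*/C,\qquad
L\ge C\sqrt{\sigma_k/g_*}\,\log(C\sqrt d).
\]
For large $C$, Lemma~\ref{lem:estimate} applies with $\xi=g_*/200$. In both cases it
gives $|b-(\sigma_k-g_*)|\le g_*/200$, where $\sigma_k-g_*\ge\sigma_{q+1}$.

Let $g$ be the power of $8$ in $(g_*/40,g_*/5]$. Then $\sigma_{q+1}\le b+g/2$ and
$\sigma_k>b+4g$, so $\range(U_k)\subseteq\cU(b+4g)$. Theorem~\ref{thm:convergence} gives
\[
\norm{(I-QQ^\top)U_k}
\le360\Big(\frac{24\eta}g+\frac{\sqrt q}c\,e^{-L/\tau(g/2)}\Big).
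\]
Since $\sqrt q/c\le2\sqrt d$ and $\tau(g/2)=O(\sqrt{\sigma_k/g_*})$, this is the
claimed bound.
\end{proof}

\section{Low-rank approximation}

\begin{proof}[Proof of Corollary~\ref{cor:lra}]
Let $C$ be the constant in Theorem~\ref{thm:main}. Put $\sigma=\sigma_{q+1}$,
$\delta=(2C\log(3d)/L)^2$ and $\xi=\eta+\delta\sigma$. For large $C'$ we have
$\delta\le1/(3C)$. We first claim that, whenever $g_k>0$,
\[
\norm{(I-QQ^\top)U_k}\le C\Big(\frac\eta{g_k}+\frac{\delta\sigma_k}{g_k}\Big)
=C\Big(\frac\xi{g_k}+\delta\Big).
\]
This is trivial if $g_k\le C\eta$ or $g_k\le\delta\sigma_k$. Otherwise it follows
from~\eqref{eq:main}, because $a=\sqrt{g_k/(\delta\sigma_k)}\ge1$ satisfies
$\sqrt d\,e^{-2a\log(3d)}\le e^{-a}\le a^{-2}$. Hence every unit vector $x\perp Q$
satisfies $\norm{\Pi_\mu x}\le C(\xi/(\mu-\sigma)+\delta)$ for all $\mu>\sigma$.

Put $\Lambda=\sigma+4C\xi$ and $D=\sum_i\min(1,\Lambda/\sigma_i)u_iu_i^\top$, where
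$\Lambda/0=\infty$. Then $\norm D\le1$ and $\norm{DA}\le\Lambda$. For unit $x\perp Q$,
\[
1-\norm{Dx}^2=\int_\Lambda^\infty\frac{2\Lambda^2}{\mu^3}\norm{\Pi_\mu x}^2\,d\mu
\le\frac{C\xi}\Lambda+2C^2\delta^2=:\Phi\le\frac12 .
\]
Let $AQ+G$ be the last answer, and let $y\perp Q'$ be a unit vector. Then
$y'=Ay+QG^\top y$ is orthogonal to $Q$. So
$\sqrt{1-\Phi}\,\norm{y'}\le\norm{Dy'}\le\Lambda+\eta$, and
\[
\norm{Ay}\le\norm{y'}+\eta\le(1+\Phi)(\Lambda+\eta)+\eta=\sigma+O(\xi).
\]
The maximum of $\norm{Ay}$ over such $y$ is $\norm{(I-Q'Q'^\top)A}$.
\end{proof}

\section{Lower bounds}

\subsection{The plain method can lose its answer}

\begin{proposition}\label{prop:forget}
Let $d>p$, and let $A$ have eigenvalues $\sigma_i=2-(i-1)/p$ for $i\le p+1$ and $0$
otherwise. For every start $X_0\in\R^{d\times p}$ with $U_p^\top X_0$ invertible, there
is noise with $\norm{G_\ell}\le3/p$ under which the iterates of \NPM{} are orthogonal
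to $u_1$ for all large $\ell$.
\end{proposition}

For comparison, take $d=2p$ and $q\ge p/2$ with $p$ large. Then $g_1\ge1/2$, and at
this noise level Theorem~\ref{thm:main} gives error $O(1/p)$ for all large $L$.

\begin{proof}
Without noise the iterate $X$ converges to $\range(U_p)$. Once it is close enough,
the noise $-(I-U_pU_p^\top)AX$ makes the next range exactly $\range(U_p)$.

Suppose that $\range(X)$ is spanned by the $u_j$ with $j\le p+1$ and
$j\notin\{i,i+1\}$, together with a unit vector $x$ in the plane of $u_i$ and $u_{i+1}$.
Let $x'$ be a unit vector in that plane with $\norm{x'-x}\le1/p$. The noise
$(\sigma_ix'-Ax)x^\top X$ has norm at most $3/p$, and its effect on the range is to
replace $x$ by $x'$. In this way rotate $u_p$ to $u_{p+1}$, then $u_{p-1}$ to $u_p$, and
so on. The range ends as the span of $u_2,\dots,u_{p+1}$, where it stays without
further noise.
\end{proof}

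\subsection{Bounds for every algorithm}

\begin{theorem}\label{thm:lower}
There is an absolute constant $C$ with the following property. Let $k\le q\le p$.
Consider any randomized algorithm that makes $L$ queries and outputs a matrix $Q$ with
at most $p$ orthonormal columns. Let $\eta,\kappa$ be as in Theorem~\ref{thm:main}, and
put $\mathrm{err}=\norm{(I-QQ^\top)U_k}$. In each case below there are a random matrix
$A$ with fixed spectrum and an adversary for which the stated bounds hold together
with probability at least $2/5$.
\begin{enumerate}
\item Let $d\ge Cp$, $L\le e^p$ and $0<\eps\le1$, and prescribe any
$\sigma_k>\sigma_{q+1}\ge0$. Then $\eta\le\eps g_k$,
$\kappa\le C\eps g_k\sqrt{p/d}$ and $\mathrm{err}\ge\eps/2$.
\item Under the same assumptions, $\kappa\le\eta\le Cg_k\sqrt{p/d}$ and
$\mathrm{err}\ge1/2$.
\item Let $0<\gamma\le1/2$, $d/p\ge\gamma^{-C}$ and $L\le\log(d/p)/(10\gamma)$. Then
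$\sigma_k=2\cosh\gamma$, $\sigma_{q+1}=2$, $\kappa=0$, $\eta\le g_k(p/d)^{1/5}$ and
$\mathrm{err}\ge1/2$.
\item Let $k=1$, $q\ge2$, $0<\eps\le1$ and $L+1\le\eps^2(d-1)/(250p)$. Then
$U_k^\top G_\ell=0$ for all $\ell$, $\eta\le\eps g_k$ and $\mathrm{err}\ge1/2$.
\end{enumerate}
\end{theorem}

In the third case $g_k/\sigma_k=\Theta(\gamma^2)$. The noise bounds can be made to hold
surely, by answering exactly whenever the planned answer would violate them.

\begin{proof}
Fix the algorithm's coins. Call its queries $X_1,\dots,X_L$, and put $X_{L+1}=Q$.

\emph{Cases 1 and 2.} Let $v$ be a uniform unit vector orthogonal to the coordinate
vectors $e_1,\dots,e_{q+1}$. Put
\[
A=\sigma_{q+1}I+g_k\Big(\sum_{i<k}e_ie_i^\top+uu^\top\Big),\qquad
U_{q+1}=[e_1,\dots,e_{k-1},u,e_{k+1},\dots,e_{q+1}].
\]
In Case~1 take $u=\sqrt{1-\eps^2}\,e_k+\eps v$ and
$G_\ell=g_k(e_ke_k^\top-uu^\top)X_\ell$. In Case~2 take $u=v$ and
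$G_\ell=-g_kvv^\top X_\ell$. In both cases the answers do not depend on $v$. By
concentration on the sphere and a union bound, with probability $9/10$ we have
$\norm{X_\ell^\top v}=O(\sqrt{p/d})\le1/2$ for all $\ell\le L+1$. This proves Case~2.

In Case~1, $\norm{G_\ell}\le\eps g_k$ and
$\norm{U_{q+1}^\top G_\ell}=\eps g_k\norm{X_\ell^\top v}$. The event above is invariant
under $v\mapsto-v$, and the two corresponding vectors $u$ differ by $2\eps v$. So for
at least one of the two signs,
$\mathrm{err}\ge\eps\norm{(I-QQ^\top)v}\ge\eps/2$.

\emph{Case 3.} Put $D=d/p$ and $n=\lfloor\log D/(4\gamma)\rfloor$, so that $L\le n/2$. Let
$B$ be the adjacency matrix of the path on $n$ vertices, with the entries
$B_{11}=e^{-\gamma}$ and $B_{nn}=e^\gamma$ added. The positive unit vector $\phi$ with
$\phi_i\propto e^{\gamma i}$ satisfies $B\phi=\mu\phi$, where $\mu=2\cosh\gamma<3$. The
matrix $B-e^\gamma e_ne_n^\top$ is nonnegative with row sums at most $2$. By
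interlacing, all other eigenvalues of $B$ lie in $[-2,2]$.

On the first $q$ coordinates let $A$ be diagonal, with $k-1$ entries equal to $3$ and
the rest equal to $2$. This block is answered exactly. On the other coordinates let
$A=VBV^\top$, where $V=[v_1,\dots,v_n]$ has uniformly random orthonormal columns. We take
$U_{q+1}$ to consist of the first $q$ coordinate vectors and $u_k=V\phi$.

Let $J_\ell$ be the projection of $\R^n$ onto the coordinates $\ell,\dots,n$. The
adversary uses
\[
G_\ell=\Big(\frac\mu{\phi_1}v_1\phi^\top-VB\Big)J_\ell V^\top X_\ell .
\]
Then $U_{q+1}^\top G_\ell=0$, and the answer on the second block is
\[
VB(I-J_\ell)V^\top X_\ell+\frac{\mu}{\phi_1}v_1\phi^\top J_\ell V^\top X_\ell .
\]
Since $B$ is tridiagonal, for $i>\ell$ this depends on $v_i$ only through
$X_\ell^\top v_i$. Given the other columns of $V$, the vector $v_i$ is uniform on the
sphere of a space of dimension $d-q-n+1\ge d/2$. Lemma~\ref{lem:adaptive} therefore
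gives
\[
\mathbb E\max_{\ell\le\min(i,L+1)}\norm{X_\ell^\top v_i}^2\le2n/D .
\]
Sum over $i$ and use Markov's inequality. With probability $9/10$ we get
$\norm{J_\ell V^\top X_\ell}\le\alpha:=5n/\sqrt D$ for all $\ell\le L+1$.

We have $\phi_1\ge e^{-\gamma n}/\sqrt n\ge D^{-1/4}/\sqrt n$ and $g_k\ge\gamma^2$. So for
large $C$,
\[
\eta\le6\alpha/\phi_1\le30n^{3/2}D^{-1/4}\le g_kD^{-1/5}.
\]
Finally,
$\norm{Q^\top u_k}\le\norm{(I-J_{L+1})\phi}+\alpha\le e^{-\gamma n/2}+\alpha\le1/2$.

\emph{Case 4.} Let $v$ be a uniform unit vector orthogonal to $e_1$. Put
$u=(e_1+v)/\sqrt2$ and $A=e_1e_1^\top+vv^\top+\frac\eps2uu^\top$. Then $u_1=u$ and
$g_1\ge1$. The adversary answers $(1+\frac\eps2)\,e_1(e_1+v)^\top X_\ell$, so that
\[
G_\ell=(e_1-v)\Big(v+\frac\eps{2\sqrt2}\,u\Big)^\top X_\ell .
\]
Thus $u^\top G_\ell=0$. The answers depend on $v$ only through $X_\ell^\top v$. By
Lemma~\ref{lem:adaptive} and Markov's inequality, with probability $9/10$ we have
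$\norm{X_\ell^\top v}\le\eps/5$ for all $\ell\le L+1$. Then
$\eta\le\sqrt2\,\eps/5+\eps/2\le\eps$, and
\[
\mathrm{err}\ge|v^\top(I-QQ^\top)u|\ge1/\sqrt2-1/5\ge1/2 .\qedhere
\]
\end{proof}

\appendix

\section{Deferred Probabilistic Lemmas}

\begin{lemma}[{\cite[Theorem~II.13]{DS01}}]\label{lem:gauss}
Let $\Omega$ be an $a\times a'$ standard Gaussian matrix with $a\ge a'$, and let $t>0$.
Its largest singular value exceeds $\sqrt a+\sqrt{a'}+t$ with probability at most
$e^{-t^2/2}$. Its least singular value is below $\sqrt a-\sqrt{a'}-t$ with probability
at most $e^{-t^2/2}$.
\end{lemma}

\begin{lemma}\label{lem:adaptive}
Let $v$ be uniform on the unit sphere of an $N$-dimensional subspace of $\R^d$. Let
$X_1,\dots,X_n$ each have at most $p$ orthonormal columns, where $X_\ell$ is a function
of $X_1^\top v,\dots,X_{\ell-1}^\top v$. Then
$\mathbb E\max_\ell\norm{X_\ell^\top v}^2\le np/N$.
\end{lemma}

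\begin{proof}
We may assume $np\le N$. Project the columns onto the subspace and apply Gram--Schmidt
in order, skipping dependent vectors. Pad the list to orthonormal vectors
$w_1,\dots,w_{np}$. Each $w_i$ is a function of the earlier inner products
$\langle w_{i'},v\rangle$. Given these, the part of $v$ orthogonal to
$w_1,\dots,w_{i-1}$ is rotationally invariant in their complement within the subspace.
By induction, the numbers $\langle w_i,v\rangle$ have the same joint law as $np$ fixed
coordinates of $v$. The claim follows from
$\norm{X_\ell^\top v}^2\le\sum_i\langle w_i,v\rangle^2$.
\end{proof}

\end{document}
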